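\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vl}{{\vec{l}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Zr}{Z_T^{\rm reg}}
\newcommand{\Zs}{Z_T^{\rm sing}}
\newcommand{\BG}{\mu_{{\rm BG},\vl}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newenvironment{demo}{\par\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Semi-classical measures on quantum graphs\\ with arbitrary edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
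\maketitle

\section*{Introduction}

On a closed manifold with ergodic geodesic flow, almost all eigenfunctions
equi-distribute: this is Shnirelman's Quantum Ergodic Theorem (QE). A fixed
metric graph $(G,\vl)$ behaves differently. This was seen for star graphs in
\cite{BKW04}, and Colin de Verdi\`ere \cite{CdV15} then found all the weak
limits of the measures $\phi_j^2|dx|$ for a generic metric on any graph
$G=(V,E)$. A number $k^2>0$ is an eigenvalue when $[k\vl]$ lies on the
\emph{determinant manifold} $Z_G$ of the torus $\cT_E=(\R/2\pi\Z)^E$. The
Gau\ss\ map sends a smooth point of $Z_G$ to its normal half-line in
$\cP_E=[0,+\infty[^E\setminus\{0\}$. Let $\cM_G$ be the closure of its image,
and identify $m\in\cP_E$ with the measure $\sum m_e|dt_e|$. The main theorem
of \cite{CdV15} says that the semi-classical measures form the set $\cM_G$,
and bounds the densities of the corresponding sub-sequences by means of the
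Barra--Gaspard measure \cite{BG00,BW10}. It makes two assumptions: $\vl$ is
\emph{irrational} (the lengths are independent over $\Q$), and all eigenvalues
are simple. Later work on the eigenfunctions of a fixed graph, such as
\cite{Al22} and, for stars, \cite{Ni26}, also deals with generic or
irrational lengths.

The aim of this paper is to do without both assumptions. Let $\vl$ be any
metric. The closure $T$ of the line $\{[k\vl]\}$ is a sub-torus of $\cT_E$,
whose dimension $\rho$ is the rank of the lengths over $\Q$. The real
eigenspace for $k^2$ is a space $\cE(\theta)$ which depends only on
$\theta=[k\vl]$, and each $x\in\cE(\theta)\setminus\{0\}$ has a vector
$m(x)\in\cP_E$ of squared amplitudes. At a simple eigenvalue, $m(x)$ is the
normal to $Z_G$. Put $Z_T=Z_G\cap T$. Let $\Zr$ be the set of points near
which $\dim\cE$ is constant on $Z_T$, and $\Zs=Z_T\setminus\Zr$. We call $k^2$
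\emph{exceptional} if $[k\vl]\in\Zs$. The set which replaces $\cM_G$ is the
semi-algebraic cone
\[
\cM_{G,T}=\mbox{closure in $\cP_E$ of }
\{m(x)~|~\theta\in\Zr,\ 0\ne x\in\cE(\theta)\}~.
\]
We write $\cS(G,\vl)$ for the set of semi-classical measures, that is, of
non-zero weak limits of $\phi_j^2|dx|$, where the $\phi_j$ are \emph{real},
not necessarily normalized, eigenfunctions with eigenvalues $k_j^2\to\infty$.
A \emph{mandarin} is a graph with two vertices, all of whose edges join them.

\begin{theo}\label{theo:main}
For every graph $G$ there is a finite set $\cR_G\subset\Z^E\setminus\{0\}$
such that the following holds.
\begin{enumerate}
\item We have $\cS(G,\vl)=\cM_{G,T}$ in each of these cases:
\begin{enumerate}
\item $G$ is not a mandarin and $n\cdot\vl\ne0$ for all $n\in\cR_G$;
\item $\vl$ is irrational;
\item $\rho\le2$.
\end{enumerate}
\item For every $\vl$, the exceptional eigenvalues have density $0$, and the
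semi-classical measures coming from the other eigenvalues form exactly the set
$\cM_{G,T}$.
\item For every $\vl$ and every closed cone $D\subset\cP_E$, the largest
density of an orthonormal sequence of real eigenfunctions whose limits all
lie in $D$ is the integral $\int n_D\,d\BG$ of Section \ref{sec:BG}.
\end{enumerate}
\end{theo}

The generic set of \cite{CdV15} has a dense complement. In 1(a) the excluded
set is a \emph{finite} union of hyperplanes, and the lengths may have any rank.
We draw two consequences. The formula $\cS(G,\vl)=\cM_G$ of \cite{CdV15} holds
for all irrational metrics and, except on mandarins, for no other metric
(Corollary \ref{coro:iff}). Also, QE fails for \emph{every} metric unless the
graph is a circle or an interval (Corollary \ref{coro:QE}).

We do not prove $\cS(G,\vl)=\cM_{G,T}$ for all $(G,\vl)$. We show in Section
\ref{sec:shapiro} that this statement follows from Shapiro's conjecture on the
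common zeros of exponential sums, and that it implies that conjecture for
the secular functions of rooted metric graphs. Even in the cases 1(a) and 1(b)
we do not know that the exceptional eigenvalues are finite in number. We prove
instead that all but finitely many of them give no new measure. The tools are
a study of the amplitudes at multiple eigenvalues, the weak form of Zilber's
conjecture on intersections with tori \cite{Zi02,Ki09}, and the
Skolem--Mahler--Lech Theorem. We have not computed $\cR_G$.

\section{The determinant manifold and its sections by sub-tori}

The graph $G$ is finite and connected, with $N$ edges; loops and multiple
edges are allowed. We erase the vertices of degree $2$, except that the circle
is a single loop. The Laplacian $\Delta_\vl$ is $-d^2/dt_e^2$ on each edge, with
the continuity and Kirchhoff conditions. Through $z_e=e^{i\theta_e}$, the
torus $\cT_E$ is a real algebraic subset of $(\C^*)^E$. We use freely the basic
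facts on semi-algebraic sets \cite{BCR}. In particular, the dimension of a
semi-algebraic subset of $\cT_E$ is the complex dimension of its Zariski
closure.

A half-edge $h$ has a vertex $v(h)$, an edge $e(h)$ and an opposite half-edge
$\bar h$. An eigenfunction $\phi$ with eigenvalue $k^2>0$ is described by
$x=((f_v),(p_h))$, where $f_v=\phi(v)$ and $kp_h$ is the outgoing derivative
along $h$. With $\theta=[k\vl]$, the equations are
\begin{equation}\label{equ:sys}
\sum_{v(h)=v}p_h=0~,\qquad
f_{v(h)}+ip_h=z_{e(h)}\,(f_{v(\bar h)}-ip_{\bar h})~.
\end{equation}
For $\theta\in\cT_E$, let $\cE(\theta)$ be the space of real solutions; the
complex solutions form its complexification. Then
$Z_G=\{\theta~|~\cE(\theta)\ne0\}$, and $\dim\cE$ is upper semi-continuous. The
number
\[ m_e(x)=f_{v(h)}^2+p_h^2 \]
is the same for both halves of $e$. For $\xi\in\R^E$, we denote by $Q_\xi$ the
symmetric bilinear form on $\cE(\theta)$ with $Q_\xi(x,x)=\sum\xi_em_e(x)$.

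On $e$ we have $\phi^2+k^{-2}\phi'^2=m_e$. Since $\int\phi'^2=k^2\int\phi^2$,
the $L^2$ product on an eigenspace is $\frac12Q_\vl$. Moreover
$\phi^2-m_e/2$ is a sinusoid of frequency $2k$ and amplitude $m_e/2$. Hence
$\cS(G,\vl)$ is the set of limits in $\cP_E$ of sequences $m(x_j)$ with
$x_j\in\cE([k_j\vl])$ and $k_j\to\infty$.

If no $\sin\theta_e$ vanishes, then
$p_h=(f_{v(\bar h)}-f_{v(h)}\cos\theta_e)/\sin\theta_e$. The map $x\mapsto f$
then identifies $\cE(\theta)$ with the kernel of the symmetric matrix
$M(\theta)$ defined on $\R^V$ by
\begin{equation}\label{equ:M}
\langle M(\theta)f,f\rangle=\sum_{e=uv}
\frac{2f_uf_v-(f_u^2+f_v^2)\cos\theta_e}{\sin\theta_e}~.
\end{equation}
Differentiating, we find
\begin{equation}\label{equ:dM}
\langle(\partial_\xi M)f,g\rangle=Q_\xi(f,g)\qquad
\mbox{for } f,g\in\ker M(\theta)~.
\end{equation}
Near an arbitrary point of $\cT_E$, we get an analytic family $M$ with the same
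properties by inserting a vertex in each edge, so that
$\theta_e=c_e+(\theta_e-c_e)$ with a suitable constant $c_e$.

\begin{lemm}\label{lemm:local}
Let $\vl$ be any metric.
\begin{enumerate}
\item Let $\theta_0\in Z_G$. For small $\eps>0$ and for $\theta$ close enough
to $\theta_0$,
\[\sum_{|t|<\eps}\dim\cE(\theta+t\vl)=\dim\cE(\theta_0)~.\]
\item $Z_T$ has dimension $\rho-1$ near each of its points. The set $\Zs$ is
closed and $\dim\Zs\le\rho-2$.
\item $\Zr$ is an analytic hypersurface of $T$, transverse to $\vl$, and $\cE$
is a vector bundle over each of its components.
\item If $\dim\cE$ is constant on a sub-manifold $\Sigma$, then $Q_\xi=0$ on
$\cE(\theta)$ for all $\xi$ tangent to $\Sigma$ at $\theta$.
\end{enumerate}
\end{lemm}
\begin{demo}
Let $r=\dim\cE(\theta_0)$. By (\ref{equ:dM}), $\partial_\vl M$ is positive
definite on $\ker M(\theta_0)$. So, near $\theta_0$, the $r$ small eigenvalues
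of $M$ increase strictly in the direction $\vl$, and each vanishes once on the
segment. This gives 1, and hence the dimension of $Z_T$. The set $\Zs$ lies in
the union of the frontiers $\bar A_r\setminus A_r$ of the semi-algebraic sets
$A_r=\{\theta\in Z_T~|~\dim\cE(\theta)=r\}$, which gives 2. Near a point of
$\Zr$, each segment in $T$ meets $Z_T$ exactly once, at the zero of the sum of
the $r$ small eigenvalues. This sum is analytic with a positive derivative
along $\vl$, which gives 3. For 4, differentiate $Mf=0$ along $\Sigma$ for a
smooth section $f$ of $\ker M$, and take the scalar product with $f$.
\end{demo}

By Assertion 1 and compactness, the number of eigenvalues with $k$ in an
interval of length $1$ is bounded.

Suppose that $\vl$ is irrational and that $G$ is not a circle. Then $T=\cT_E$.
Since a generic metric has simple spectrum \cite{Fr05}, $\Zr$ is the set where
$\dim\cE=1$. This is the smooth part of $Z_G$ in the sense of \cite{CdV15}, and
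$m(x)$ is normal to it by Assertion 4. So $\cM_{G,T}=\cM_G$ in this case.

\section{The amplitudes at multiple eigenvalues}\label{sec:ampl}

In this section $G$ is not a circle, a figure eight (two loops) or a mandarin.
We work on the open set
\[
\Omega=\Big\{\theta\in\cT_E~\Big|~\sum_{e\in\gamma}\theta_e\notin\pi\Z
\mbox{ for all non-empty }\gamma\subset E\Big\}~,
\]
and we put $W=\{(\theta,x)~|~\theta\in\Omega,\ 0\ne x\in\cE(\theta)\}$. This is
a real part of Alon's trace space; the idea of bounding the sets of given
multiplicity through its dimension is proposed in \cite[Section 7.3]{Al22}. For
trees these sets are described in \cite{Ch24}.

On $W$, the two halves of a loop carry the same value of $p$. We say that $x$
is \emph{paired} at $v$ if the half-edges at $v$ can be grouped in pairs
$\{h,h'\}$ with $p_{h'}=-p_h\ne0$. On $W$, the half-edges of a pair belong to
two different edges with the same value of $m$.

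\begin{lemm}\label{lemm:pair}
\begin{enumerate}
\item Along a smooth curve in $W$ on which $m$ is constant and $f_v^2$ has a
non-vanishing derivative, all points but finitely many are paired at $v$.
\item No point of $W$ is paired at every vertex.
\end{enumerate}
\end{lemm}
\begin{demo}
Take $s=f_v^2$ as a parameter. Outside finitely many values of $s$, we have
$p_h=\eps_h\sqrt{m_{e(h)}-s}\ne0$ with locally constant signs $\eps_h$, and
$\sum p_h=0$. The functions $\sqrt{c-s}$ for distinct $c$ are linearly
independent on any interval. So, among the half-edges with a given value of
$m$, both signs occur equally often. This proves 1.

For 2, start from a half-edge $h_1$, and let $h_{j+1}$ be the partner of
$\bar h_j$. This defines a closed walk, which uses each edge of some set $\gamma$
exactly once. By (\ref{equ:sys}),
$f_{v(h_j)}+ip_{h_j}=z_{e(h_j)}(f_{v(h_{j+1})}+ip_{h_{j+1}})\ne0$. Hence
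$\prod_{e\in\gamma}z_e=1$, which is excluded on $\Omega$.
\end{demo}

\begin{lemm}\label{lemm:imm}
For $\theta\in Z_G\cap\Omega$, the map $m:\cE(\theta)\to\R^E$ is an immersion
on a dense set.
\end{lemm}
\begin{demo}
Suppose not; being polynomial, the map is then nowhere an immersion. Choose
$x=(f,p)$ where the rank is maximal, and where each of the linear forms
$f_v,p_h$ is non-zero unless it vanishes on all of $\cE(\theta)$. There is a
curve through $x$, with velocity $y=(g,q)\ne0$, on which $m$ is constant. So
$f_{v(h)}g_{v(h)}+p_hq_h=0$ for all $h$. As $\theta\in\Omega$, some $g_u$ is
non-zero.

Let $g_u\ne0$, and let $h$ lead from $u$ to $v$. Then $f_u\ne0$ by the choice
of $x$. The vectors $(f_u,p_h)$ and $(g_u,q_h)$ are non-zero and orthogonal.
By (\ref{equ:sys}), so are $(f_v,p_{\bar h})$ and $(g_v,q_{\bar h})$. These
two vectors are thus independent, so $p_{\bar h}\ne0$ by the choice of $x$. If
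$g_v$ were zero, orthogonality would give $q_{\bar h}=0$, which is absurd.

Since $G$ is connected, $f_vg_v\ne0$ at every vertex. The two assertions of
Lemma \ref{lemm:pair} now contradict each other.
\end{demo}

\begin{lemm}\label{lemm:dom}
If $W'\subset W$ is semi-algebraic and $\dim W'\ge N$, then $\dim W'=N$ and
$m(W')$ has non-empty interior in $\R^E$.
\end{lemm}
\begin{demo}
We may replace $W'$ by an analytic manifold of the same dimension $d$, on which
$m$ has constant rank $d'$. It is enough to show that $d'=d$. Suppose $d'<d$.
After shrinking $W'$, we may assume that:
\begin{itemize}
\item the set $A=\{e~|~m_e=0\}$ and the set of equalities $m_e=m_{e'}$ do not
depend on the point;
\item for $v$ in some set $B$, the differential of $f_v^2$ along the fibres of
$m$ never vanishes, while $f_v^2$ is constant on the fibres for $v\notin B$.
\end{itemize}
The vector $m$ and the $f_v^2$ determine $x$ up to signs, and $x$ determines
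$\theta_e$ for $e\notin A$. Hence $d\le d'+\#A+\#B$, and $A$, $B$ are not both
empty. We will get a contradiction by showing that $d'<N-\#A-\#B$.

Suppose $B\ne\emptyset$. By Lemma \ref{lemm:pair}, some point of $W'$ is paired
at all vertices of $B$, and $B\ne V$. These vertices have even degree, hence
degree at least $4$. Let $E_B$ be the set of edges which meet $B$. At least one
of them has only one end in $B$, so $2\#E_B>4\#B$. Each edge of $E_B$ shares
its non-zero value of $m$ with another edge. So the $m_e$ take at most
$N-\#A-\frac12\#E_B$ distinct non-zero values, and $d'<N-\#A-\#B$.

Suppose $B=\emptyset$. Then $\emptyset\ne A\ne E$, so some vertex $v$ meets
both $A$ and $E\setminus A$. There $f_v=0$, and the Kirchhoff condition is a
non-trivial linear relation between the $\sqrt{m_e}$, $e\notin A$. So
$d'<N-\#A$.
\end{demo}

We now take the amplitudes as complex coordinates. Let $E_v$ be the set of
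edges at $v$, and put $w_e=2$ for a loop and $w_e=1$ otherwise. Define
\[
X_v=\Big\{(f,(p_e))\in\C\times\C^{E_v}~\Big|~\sum w_ep_e=0\Big\}~,\qquad
\pi_v(f,p)=(f^2+p_e^2)_{e\in E_v}~.
\]
The spaces $X_v$ and $\C^{E_v}$ have the same dimension, so $\pi_v$ is a finite
unramified covering outside some hypersurface $H_v\subset\C^{E_v}$. Let
$H\subset\C^E$ be the union of the coordinate hyperplanes and of the
$H_v\times\C^{E\setminus E_v}$. Put
\[
Y=\{(m,(x_v)_{v\in V})~|~m\in\C^E\setminus H,\ x_v\in X_v,\
\pi_v(x_v)=m|_{E_v}\}~.
\]
It is a smooth variety, and a finite covering of $\C^E\setminus H$. A point of
$Y$ is a complex solution $x$ of (\ref{equ:sys}) for a unique $z\in(\C^*)^E$,
which is a regular function on $Y$. The points of $W$ with $m\notin H$ belong
to $Y$. The next Lemma is a relative of the irreducibility theorem of Kurasov
and Sarnak for $Z_G$ (see \cite{Ku24,Al22}), which we do not use.

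\begin{lemm}\label{lemm:irr}
The variety $Y$ is non-empty and irreducible.
\end{lemm}
\begin{demo}
We first fix $v$ and $e_0\in E_v$, and let the $m_e$, $e\in E_v\setminus e_0$,
vary in a bounded open set. We claim that $\pi_v$ is a non-empty finite
unramified covering over the region where $|m_{e_0}|$ is large. As $p_{e_0}$ is
a linear function of the other $p_e$, a large $m_{e_0}$ forces a large $f$. We
can then write $p_e=i\eps_ef\sqrt{1-m_e/f^2}$ for $e\ne e_0$, with
$\eps_e=\pm1$, and we obtain
\[
m_{e_0}=c_\eps f^2+g_\eps~,\qquad
c_\eps=1-\Big(\sum_{e\in E_v\setminus e_0}\eps_ew_e/w_{e_0}\Big)^2~,
\]
where $g_\eps$ is a bounded holomorphic function of $f$ and of the $m_e$,
$e\ne e_0$. For large $m_{e_0}$, this equation has two simple roots $f$ if
$c_\eps\ne0$, and none if $c_\eps=0$. All the $c_\eps$ vanish only if $E_v$
consists of two edges of equal weight, and we have excluded vertices of degree
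$2$ and the figure eight. This proves the claim.

The group $\pi_1(\C^E\setminus H)$ acts on a fibre $\prod_vF_v$ of $Y$. It is
transitive on each $F_v$, because the corresponding covering is Zariski open in
the vector space $X_v\times\C^{E\setminus E_v}$. It is generated by the
meridians of the irreducible components of $H$, and the meridians of one
component are conjugate.

Let $H_0$ be a component, and $I$ the set of variables occurring in its
equation. If $I\not\subset E_v$, then $H_0$ is not contained in
$H_v\times\C^{E\setminus E_v}$. If there is some $e_0\in E_v\setminus I$, then
$H_0$ is invariant under the translations of $m_{e_0}$, so it enters the region
of the claim. In both cases the covering attached to $v$ extends across an open
part of $H_0$, and the meridians of $H_0$ act trivially on $F_v$. So they can
act on $F_v$ only if $E_v=I$.

Since $G$ is not a mandarin, the sets $E_v$ are distinct. Each generator
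therefore acts on at most one factor, and the action on $\prod F_v$ is
transitive. Thus $Y$ is smooth and connected.
\end{demo}

\begin{prop}\label{prop:codim}
For $r\ge2$, the set $\{\theta\in\Omega~|~\dim\cE(\theta)=r\}$ has dimension at
most $N-r-1$.
\end{prop}
\begin{demo}
Otherwise the part of $W$ above this set has dimension at least $N$. By Lemmas
\ref{lemm:dom} and \ref{lemm:irr}, its points with $m\notin H$ are Zariski dense
in $Y$. The condition that (\ref{equ:sys}) has two independent solutions is
Zariski closed, so it holds on all of $Y$.

On the other hand $Z_G\cap\Omega$ is non-empty, so it has dimension $N-1$ by
Lemma \ref{lemm:local}. Some multiplicity $r'$ occurs on a subset of dimension
$N-1$, above which $W$ has dimension $N-1+r'$. By Lemma \ref{lemm:dom}, $r'=1$
and this part of $W$ contains points of $Y$. This is a contradiction.
\end{demo}

\section{The Gau\ss\ map and semi-classical measures}

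\begin{lemm}\label{lemm:lower}
For every $\vl$, the semi-classical measures coming from non-exceptional
eigenvalues form the set $\cM_{G,T}$.
\end{lemm}
\begin{demo}
They lie in $\cM_{G,T}$ by definition, and they form a closed set. Let
$\theta\in\Zr$ and $0\ne x\in\cE(\theta)$. Every half-line $\{[k\vl]~|~k>K\}$ is
dense in $T$. By Lemma \ref{lemm:local}, there are $k_j\to\infty$ with
$[k_j\vl]\in\Zr$ and $[k_j\vl]\to\theta$, and there are $x_j\in\cE([k_j\vl])$
tending to $x$. Then $m(x_j)\to m(x)$.
\end{demo}

Let us define $\cR_G$. For the graphs excluded in Section \ref{sec:ampl} we take
the empty set. For the others, we partition $Z_G\cap\Omega$ into finitely many
connected semi-algebraic analytic manifolds $\Sigma$, called strata. We require
that $\dim\cE$ be constant on each $\Sigma$, and that $\Sigma$ lie in the smooth
part of its Zariski closure $X_\Sigma\subset(\C^*)^E$. The tangent spaces of
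$X_\Sigma$ along $\Sigma$ are then the complexified tangent spaces of $\Sigma$.
Lemma \ref{lemm:cit} of Appendix \ref{app:cit} attaches a finite subset of
$\Z^E\setminus\{0\}$ to each $X_\Sigma$, and $\cR_G$ is the union of these sets.

Assume that $n\cdot\vl\ne0$ for all $n\in\cR_G$. Note that
$\sum_{e\in\gamma}l_e\ne0$ for every non-empty $\gamma$. By Lemma
\ref{lemm:cit}, applied to the complexification of $T$, we can remove from $T$
finitely many sets
\begin{equation}\label{equ:coset}
\{\theta~|~n\cdot\theta\equiv c \bmod 2\pi\}~,\qquad
n\in\Z^E,\quad n\cdot\vl\ne0~,
\end{equation}
so that the remaining open set $\Omega_T$ lies in $\Omega$ and is transverse to
all strata.

\begin{prop}\label{prop:approx}
Let $G$ be as in Section \ref{sec:ampl} and $\vl$ as above. If
$\theta_0\in\Omega_T$ and $0\ne x_0\in\cE(\theta_0)$, then $(\theta_0,x_0)$ is a
limit of points $(\theta,x)\in W$ with $\theta\in T$ and $\dim\cE(\theta)=1$. In
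particular $m(x_0)\in\cM_{G,T}$.
\end{prop}
\begin{demo}
By Lemma \ref{lemm:imm}, we may assume that $m$ is an immersion of
$\cE(\theta_0)$ at $x_0$. By duality, the map $\xi\mapsto Q_\xi(x_0,\cdot)$ from
$\R^E$ to $\cE(\theta_0)^*$ is onto. It vanishes on the tangent space of the
stratum of $\theta_0$, by Lemma \ref{lemm:local}. By transversality, its
restriction to the tangent space of $T$ is still onto.

Consider the map $(\theta,f)\mapsto M(\theta)f$ from $\Omega_T\times\R^V$ to
$\R^V$, at the point $(\theta_0,f_0)$ given by $x_0$. The variations of $f$ give
the orthogonal complement of $\ker M(\theta_0)$. By (\ref{equ:dM}) and the
previous paragraph, the variations of $\theta$ give everything modulo this
complement. So the map is a submersion there, and the part $W_T$ of $W$ above
$\Omega_T$ is a manifold of dimension $\rho$ near $(\theta_0,x_0)$.

Let $\Sigma$ be a stratum of multiplicity $r\ge2$. By transversality and
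Proposition \ref{prop:codim}, the part of $W_T$ above $\Sigma$ has dimension at
most
\[ (\dim\Sigma+\rho-N)+r\le\rho-1~. \]
So the points with $\dim\cE=1$ are dense in $W_T$ near $(\theta_0,x_0)$. They
lie above $\Zr$, by upper semi-continuity.
\end{demo}

\noindent{\it Proof of Assertion 1 of Theorem \ref{theo:main}.--}
By Lemma \ref{lemm:lower}, it is enough to show that the eigenfunctions of all
but finitely many exceptional eigenvalues have $m(x)\in\cM_{G,T}$.

(c) If $\rho=1$, then $\Zs$ is empty. If $\rho=2$, it is finite and
$k\mapsto[k\vl]$ is injective. This covers the circle, the interval and the
figure eight, for all metrics.

(a) Proposition \ref{prop:approx} deals with the $k$ such that
$[k\vl]\in\Omega_T$. For any other exceptional $k$, the point $[k\vl]$ lies in
one of the finitely many sets (\ref{equ:coset}). By Lemma \ref{lemm:SML} of
Appendix \ref{app:SML}, this happens for finitely many $k$.

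(b) By (a) and (c), only the mandarins with $N\ge3$ remain. We show that, for
them, $m(x)\in\cM_G$ for every $\theta$ and every $x\in\cE(\theta)\setminus\{0\}$.
At one of the two vertices we read $m_e=f^2+p_e^2$ with $\sum p_e=0$. The
function $\sum1/p_e$ is not identically zero on this hyperplane, as
$p=(1,\dots,1,1-N)$ shows. After a small change of $(f,p)$ we may thus assume
that $f$, the $p_e$ and $\sum1/p_e$ are non-zero. Define $\theta'$ by
$\tan(\theta'_e/2)=p_e/f$. The matrix $M(\theta')$ has the eigenvectors $(1,1)$
and $(1,-1)$, with eigenvalues $\sum p_e/f=0$ and $-f\sum1/p_e\ne0$. So
$\cE(\theta')$ is a line, and its vector with vertex values $(f,f)$ has the
amplitudes $f^2+p_e^2$.
\hfill$\square$

\section{The Barra--Gaspard measure and the densities}\label{sec:BG}

Let ${\rm vol}_T$ be the invariant volume form of mass $1$ on $T$. We define
$\BG=|\iota(\vl){\rm vol}_T|$ on $\Zr$, and we extend it by $0$ on $\Zs$. It
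gives positive mass to every non-empty open subset of $\Zr$. For $T=\cT_E$ it
is the measure of \cite{BG00}. The proof of the next Lemma follows
\cite{BW10,CdV15}, where $T=\cT_E$.

\begin{lemm}\label{lemm:equi}
For every $\vl$, as $K\to\infty$, we have the weak convergence on $Z_T$
\[
\frac1K\sum_{0<k\le K,\ [k\vl]\in Z_G}\delta_{[k\vl]}\longrightarrow\BG~,
\]
and the number of exceptional $k\le K$ is $o(K)$.
\end{lemm}
\begin{demo}
Let $F$ be continuous with compact support in $\Zr$, and let $\chi\in C_c(\R)$
have integral $1$. The function
$\tilde F(\theta)=\sum_{t:\,\theta-t\vl\in Z_T}F(\theta-t\vl)\chi(t)$ is
continuous on $T$, with integral $\int F\,d\BG$. Also
$\int_0^K\tilde F([k\vl])\,dk=\sum_{0<k\le K}F([k\vl])+O(1)$. Unique
ergodicity of the linear flow on $T$ gives the convergence for $F$.

Let $U_\eps$ be the closed $\eps$-neighbourhood of $\Zs$ in $T$, and
$\tilde U_\eps=U_\eps+[0,1]\vl$. Let $C$ bound the number of eigenvalues per
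unit interval. The number of $k\le K$ with $[k\vl]\in Z_G\cap U_\eps$ is at most
$C$ times the time spent in $\tilde U_\eps$ before $K+1$. Their upper density is
thus at most $C\,{\rm vol}_T(\tilde U_\eps)$. This tends to $0$ with $\eps$,
because $\dim\Zs\le\rho-2$.
\end{demo}

Lemmas \ref{lemm:lower} and \ref{lemm:equi} prove Assertion 2 of Theorem
\ref{theo:main}. We turn to Assertion 3. For a cone $D\subset\cP_E$, let
$n_D(\theta)$ be the largest number of non-zero vectors of $\cE(\theta)$,
pairwise orthogonal for $Q_\vl$, whose amplitudes lie in $D$. The density of a
sequence of eigenfunctions is the limit of $\#\{j~|~k_j\le K\}/K$.

\begin{theo}\label{theo:dens}
Let $\vl$ be any metric and $D$ a closed cone. An orthonormal sequence of real
eigenfunctions whose semi-classical limits all lie in $D$ has upper density at
most $\int n_D\,d\BG$. Some such sequence has exactly this density.
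\end{theo}
\begin{demo}
Let $D_\eps$ be closed conic neighbourhoods decreasing to $D$. By compactness of
the set of orthonormal families, $n_{D_\eps}$ is upper semi-continuous on $Z_T$
and decreases to $n_D$. The amplitudes of the sequence eventually lie in
$D_\eps$, so Lemma \ref{lemm:equi} bounds its upper density by
$\int n_{D_\eps}d\BG$. We let $\eps\to0$.

Let $O_\eps$ be the interior of $D_\eps$. Since $\cE$ is a vector bundle on
$\Zr$, the function equal to $n_{O_\eps}$ on $\Zr$ and to $0$ on $\Zs$ is lower
semi-continuous. Hence, for each $\eps$, we can choose orthonormal
eigenfunctions with amplitudes in $O_\eps$ and with lower density at least
$\int n_D\,d\BG$. Letting $\eps$ tend to $0$ slowly enough as $k\to\infty$
gives the required sequence.
\end{demo}

\section{Irrational metrics and Quantum Ergodicity}

\begin{coro}\label{coro:iff}
Assume that $G$ is not a circle. If $\vl$ is irrational, then
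$\cS(G,\vl)=\cM_G$. If $G$ is not a mandarin, the converse holds.
\end{coro}
\begin{demo}
The first statement is case 1(b) of Theorem \ref{theo:main}. Assume that $\vl$
is not irrational. For the figure eight, $\cM_G$ consists of three half-lines
\cite{CdV15}, whereas $\rho=1$ and $\cE(0)$ gives all of $\cP_E$. So let $G$ be
as in Section \ref{sec:ampl}.

{\it No monomial $z^n$ with $n\ne0$ is constant on $Y$.}
The variety $Y$ is invariant under $f_v\mapsto-f_v$, which multiplies $z^n$ by
\[
\pm\prod_{e\in E_v}\Big(\frac{f_v-ip_e}{f_v+ip_e}\Big)^{w_en_e}~.
\]
If $z^n$ is constant, this product is constant on $X_v$. If $v$ has degree
at least $3$, the linear forms $f_v\pm ip_e$ are pairwise non-proportional on
$X_v$, so $n_e=0$ for $e\in E_v$. Every edge has such an end.

{\it The set $\cM_G$ has non-empty interior.}
Number the edges with the loops first, and put $m_{e_j}=1+\delta C^j$, with $C$
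large and then $\delta>0$ small. Let $v$ have degree at least $3$, and let $e$
be the last edge of $E_v$. The function
\[
w_e\sqrt{m_e-s}-\sum_{e'\in E_v\setminus e}w_{e'}\sqrt{m_{e'}-s}
\]
is positive at $s=\min_{E_v}m$. It is negative at $s=0$, since
$w_e<\sum_{e'\ne e}w_{e'}$ by the choice of the numbering. A zero $s=f_v^2$
gives a real point of $X_v$ above $m$, and at a vertex of degree $1$ we take
$f_v^2=m_e$. These sign conditions are open, so $Y$ has real points above an
open set of $m\in\R^E$. At a real point, $|z_e|=1$. By the first step and
Proposition \ref{prop:codim}, for almost every such $m$ these points have
$\theta\in\Omega$ and $\dim\cE(\theta)=1$.

{\it Conclusion.} The reflection of a loop acts on each $\cE(\theta)$. Its odd
vectors are supported on the loop, and form a space of dimension at most $1$.
Let $\mathcal A$ be the set of amplitudes, for $\theta\in T$, of the vectors
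which are even on all loops or odd on one loop. It is closed in $\cP_E$. It has
empty interior by the first step, because some $z^n$ with $n\ne0$ equals $1$ on
$T$.

Suppose $\cS(G,\vl)=\cM_G$. Then $\cS(G,\vl)\not\subset\mathcal A$. So, for some
loop $e$, infinitely many eigenspaces contain both a non-zero even vector and a
non-zero odd vector for $e$. Passing to the limit, we get non-zero vectors $x$
(even) and $y$ (odd) with $m(x)+t^2m(y)\in\cS(G,\vl)$ for all $t$. The vertex
conditions show that every vector which is even on $e$ satisfies
$m_e\le C'\sum_{e'\ne e}m_{e'}$, with $C'$ depending only on $G$. A simple
eigenfunction is even or odd, so an element of $\cM_G$ satisfies this inequality
or is supported on $e$. For large $t$, $m(x)+t^2m(y)$ does neither.
\end{demo}

\begin{coro}\label{coro:QE}
Assume that $G$ is neither a circle nor an interval. For every metric $\vl$,
there is an orthonormal sequence of real eigenfunctions, of positive density,
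no sub-sequence of which equi-distributes.
\end{coro}
\begin{demo}
By Theorem \ref{theo:dens}, it is enough to show that $\cM_{G,T}$ is not the
half-line generated by ${\bf 1}=(1,\dots,1)$. Suppose it is. By Assertion 4 of
Lemma \ref{lemm:local}, the function $\sum\theta_e$ is locally constant on
$\Zr$. This set has finitely many components and is dense in $Z_T$, so
$\sum\theta_e$ takes finitely many values on $Z_T$. A short segment of direction
$\vl$ therefore meets $Z_T$ at most once, and Assertion 1 of the same Lemma
gives $\Zs=\emptyset$. So $m(x)$ is proportional to ${\bf 1}$ for all
$\theta\in T$ and all $x\in\cE(\theta)$.

If $G$ has a simple cycle, $\cE(0)$ contains a vector supported on it, with
$f=0$ and $p_h=\pm1$ along the cycle. Then $G$ is a circle. So $G$ is a tree,
with a vertex $v$ of degree $d\ge3$. Let $\phi$ be an eigenfunction for the
lowest positive eigenvalue $k^2$. It has at most two nodal domains. Otherwise a
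combination with mean $0$ of its restrictions to two of them would minimize the
Rayleigh quotient, and would be an eigenfunction vanishing on an edge.

Thus $\phi$ has a single zero, which is interior to an edge. Say $\phi(v)>0$. On
$d-1$ of the branches $\beta$ at $v$ we have $\phi>0$, so the outgoing derivative
$k^2\int_\beta\phi$ is positive. By the Kirchhoff condition, the last derivative
is strictly larger in modulus than each of these. So the $m_e$ at $v$ are not
all equal, a contradiction.
\end{demo}

\section{The remaining metrics and Shapiro's conjecture}\label{sec:shapiro}

The exponential sums $\sum c_je^{\lambda_jk}$, with $c_j,\lambda_j\in\C$, form a
ring whose units are the sums with one term. \emph{Shapiro's conjecture} states
that two coprime exponential sums have finitely many common zeros. It is open,
and it follows from Schanuel's conjecture \cite{DMT14}. Yao
\cite[Corollary 1.4]{Ya26} has shown that the number of common zeros in
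$|k|\le K$ is $O(\log^BK)$ for some $B$; we use this only in the next
statement.

\begin{prop}
For every $(G,\vl)$, the number of exceptional $k\le K$ is $O(\log^BK)$ for some
$B$. If Shapiro's conjecture is true, it is bounded, and
$\cS(G,\vl)=\cM_{G,T}$ for every $(G,\vl)$.
\end{prop}
\begin{demo}
As $\dim\Zs\le\rho-2$, two coprime Laurent polynomials $P_1,P_2$ on the
complexification of $T$ vanish on $\Zs$. The exceptional $k$ are common zeros of
the sums $P_i([k\vl])$. These sums are coprime. Indeed, a factorization takes
place in the ring of Laurent polynomials of a complex torus which maps onto
that of $T$, and there the common zeros of $P_1$ and $P_2$ still have
co-dimension at least $2$.
\end{demo}

For a metric graph with a root $o$, replace the Kirchhoff condition at $o$ in
(\ref{equ:sys}) by $f_o=0$. The determinant of this system at $z=e^{ik\vl}$ is a
non-zero exponential sum. We call it the secular function of the rooted graph.
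Its positive zeros give the Dirichlet eigenvalues.

\begin{prop}\label{prop:hard}
Let $G_1,G_2$ be rooted metric graphs with coprime secular functions. Let
$(G,\vl)$ be obtained by gluing three copies of each at the roots. If
$\cS(G,\vl)=\cM_{G,T}$, then $G_1$ and $G_2$ have finitely many common Dirichlet
eigenvalues.
\end{prop}
\begin{demo}
For $\theta\in T$, corresponding edges of the copies have the same phase. So
$\cE(\theta)\simeq\cE_0\oplus\mathcal D_1^2\oplus\mathcal D_2^2$, where $\cE_0$
consists of the vectors invariant under the permutations of the copies, and
$\mathcal D_i$ is the space of Dirichlet solutions on $G_i$. The three dimensions
are upper semi-continuous, so each is locally constant on $\Zr$.

If $\mathcal D_1$ and $\mathcal D_2$ were both non-zero at a point of $\Zr$, the
two determinants would vanish on a piece of hypersurface of $T$, and would have
a common factor. So every measure of $\cM_{G,T}$ gives equal masses to the three
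copies of $G_1$, or to the three copies of $G_2$.

At a common Dirichlet eigenvalue, with normalized eigenfunctions $\phi_1$ and
$\phi_2$, the function $(\phi_1,-\phi_1,0,\phi_2,-\phi_2,0)$ is an eigenfunction
of $G$. Infinitely many of these would give a semi-classical measure with the
masses $(1,1,0,1,1,0)$.
\end{demo}

We know no proof of this finiteness even for two stars with three edges, rooted
at an end, with six rationally independent lengths. In that case it concerns the
common solutions of $\tan ka_1+\tan ka_2=\cot ka_3$ and
$\tan kb_1+\tan kb_2=\cot kb_3$.

\section{Examples}

\subsection{A star with one relation}

Take the star with three edges, with $l_3=l_1+l_2$ and $l_1/l_2\notin\Q$. Then
$T=\{\theta_3=\theta_1+\theta_2\}$, and the secular equation $\sum\tan\theta_e=0$
becomes, after clearing denominators,
\[
\sin\theta_3\,(2\cos\theta_1\cos\theta_2-\sin\theta_1\sin\theta_2)=0~.
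\]
All eigenvalues are simple, and $m_e$ is proportional to $1+\tan^2\theta_e$. So
$\cS(G,\vl)$ is the closed cone generated by the two curves
\[
(1+s,\,1+s,\,1)\quad\mbox{and}\quad(1+s,\,1+4/s,\,5+s+4/s)~,\qquad s>0~.
\]
For irrational lengths it is the solid cone
$\sum m_i^2\le2\sum_{i<j}m_im_j$ found in \cite{CdV15}.

\subsection{Mandarins}

Let $G$ be a mandarin with $N\ge3$. The proof of case 1(b) shows that
$\cS(G,\vl)\subset\cM_G$ for every $\vl$. Every $(f,p)$ with $\sum p_e=0$ at one
vertex extends to a vector of $\cE(0)$. Hence $\cS(G,\vl)=\cM_G$ also for
commensurable lengths, and mandarins are true exceptions to the converse in
Corollary \ref{coro:iff}.

\appendix

\section{Appendix: tangencies with sub-tori}\label{app:cit}

We use the following theorem, known as the weak CIT. It goes back to Zilber
\cite{Zi02}, and we quote it from \cite[Theorem 4.6]{Ki09}.

\begin{theo}\label{theo:cit}
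Given an algebraic family of subvarieties of $(\C^*)^N$, there is a finite set
of proper algebraic subgroups with the following property. Let $R$ be a member
of the family, $A$ an algebraic subgroup, and $S$ an irreducible component of
$R\cap A$ with $\dim S>\dim R+\dim A-N$. Then $S$ lies in a coset of a subgroup
from the finite set.
\end{theo}

\begin{lemm}\label{lemm:cit}
Let $X\subset(\C^*)^N$ be an irreducible subvariety. There is a finite set
$\cR\subset\Z^N\setminus\{0\}$ such that, for every sub-torus $A$, the smooth
points of $X$ which lie in $A$ and at which $A$ is not transverse to $X$ are
contained in finitely many sets $\{z^n=c\}$ with $n\in\cR$.
\end{lemm}
\begin{demo}
Let $q:(\C^*)^N\to(\C^*)^N/A$ be the projection, and ${\rm Crit}$ the critical
set of $q$ on the smooth part of $X$. The points in question form
${\rm Crit}\cap A$.

Let $P_i$ generate the ideal of $X$. In the smooth part of $X$, the set
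${\rm Crit}$ is defined by the condition that the matrix $(z_j\partial_jP_i)$
have rank less than ${\rm codim}\,X$ on the Lie algebra of $A$. These are
equations of degree bounded independently of $A$. By B\'ezout's inequality, the
irreducible components $R$ of the Zariski closure of ${\rm Crit}$ have bounded
degree. They thus belong to one algebraic family, independent of $A$.

By Sard's Theorem, $q(R)$ is not dense. Since $R\cap A$ is a fibre of $q|_R$,
each of its finitely many components $S$ satisfies
\[
\dim S\ge\dim R-\dim\overline{q(R)}>\dim R+\dim A-N~.
\]
We apply Theorem \ref{theo:cit}, and choose for each of the finitely many
subgroups a non-trivial character $z^n$ which equals $1$ on it.
\end{demo}

\section{Appendix: exceptional eigenvalues in a progression}\label{app:SML}

The Skolem--Mahler--Lech Theorem \cite{Le53} says that if a complex linear
recurrence sequence has infinitely many zeros, it vanishes on an infinite
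arithmetic progression. Its use for common zeros of exponential sums is due to
van der Poorten and Tijdeman \cite{PT75}.

\begin{lemm}\label{lemm:SML}
Let $n\in\Z^E$ with $n\cdot\vl\ne0$, and let $c\in\R$. Only finitely many
exceptional $k$ satisfy $k\,n\cdot\vl\equiv c \bmod 2\pi$.
\end{lemm}
\begin{demo}
These $k$ have the form $k_0+j\tau$, with $j\ge0$ an integer and
$\tau=2\pi/|n\cdot\vl|$. The set $\Lambda=\{\theta\in T~|~n\cdot\theta\equiv c\}$
is a finite union of cosets of a torus of dimension $\rho-1$. As
$\dim\Zs\le\rho-2$, there is a trigonometric polynomial $P$ which vanishes on
$\Zs$ and is not identically zero on any component of $\Lambda$. The sequence
$j\mapsto P([(k_0+j\tau)\vl])$ is a linear recurrence sequence.

If it had infinitely many zeros, it would vanish on a progression of some step
$b\ge1$. The closure $A$ of the positive multiples of $[b\tau\vl]$ is a subgroup
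with $A+[0,b\tau]\vl=T$, so $\dim A\ge\rho-1$. Then $P$ would vanish on a coset of
$A$ contained in $\Lambda$, and hence on a component of $\Lambda$.
\end{demo}

\end{document}
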